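\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{higman}{Higman's Theorem}
\newtheorem*{buchi}{B\"uchi's Theorem}
\DeclareMathOperator{\Prof}{Prof}
\DeclareMathOperator{\Av}{Av}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Deciding partial well-order inside profile classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murphy and Vatter proved that the profile class (monotone grid class) of a $0/\pm1$ matrix is partially well-ordered exactly when the graph of the matrix is a forest. Its partially well-ordered closed subsets have since been determined when the graph is a single cycle. We treat every matrix, and every subset defined by finitely many forbidden patterns. Such a set is partially well-ordered if and only if it has finite intersection with each of an explicit list of periodic families, and this condition is decidable. The same holds in the substitution closure of a profile class. In particular, partial well-order is decidable for finitely based monotone griddable classes. We also characterize labelled partial well-order for arbitrary closed subsets of profile classes, and use irrational rotations to show that the unlabelled criterion fails if infinitely many patterns may be forbidden.
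\end{abstract}

\section{Introduction}

Since the pattern containment order has infinite antichains, one would like to tell from a finite description of a closed set of permutations whether it contains one. We give a criterion and an algorithm for closed sets that lie in a profile class. The criterion is stated in Section 2 and proved in Sections 3 and 4. Section 5 shows that its finiteness hypothesis is needed.

We regard a permutation as a finite set of \emph{points} with two linear orders, by position and by value. An \emph{embedding} is an injection preserving both orders, and $\sigma\le\pi$ means that $\sigma$ embeds in $\pi$. A point \emph{separates} two others if it lies strictly between them in at least one order. A set of permutations is \emph{closed} if it is a down-set for $\le$, and $\Av(B)$ is the set of permutations containing no member of $B$. A permutation is \emph{simple} if no proper subset with more than one point is an interval in both orders. The \emph{substitution closure} $\langle\C\rangle$ of a closed set $\C$ consists of the permutations whose simple patterns all lie in $\C$.

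A poset is \emph{partially well-ordered} (pwo) if every infinite sequence in it has terms $q_i\le q_j$ with $i<j$. For permutations this means that there is no infinite antichain. A set of permutations is \emph{labelled partially well-ordered} (lpwo) if it remains pwo whenever its points receive labels from a pwo poset and embeddings may not decrease labels. Finite products of pwo posets are pwo, so we may always append a bounded amount of information to the labels and require it to be preserved. In particular, finite unions and downward closures of lpwo sets are lpwo.

Let $M$ be a $0/\pm1$ matrix. Its rows and columns are its \emph{lines}, and its nonzero entries are its \emph{cells}. The bipartite graph $G(M)$ has the lines as vertices and the cells as edges. An \emph{$M$-gridding} of a permutation divides the first order into consecutive intervals indexed by the rows, and the second into consecutive intervals indexed by the columns, so that every point falls in a cell and the points of each cell increase or decrease according to its sign. The \emph{profile class} $\Prof(M)$, now usually called a monotone grid class, is the set of permutations having an $M$-gridding.

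\begin{theorem}[Murphy and Vatter \cite{mv}]\label{mv}
$\Prof(M)$ is pwo if and only if $G(M)$ is a forest.
\end{theorem}

Vatter and Waton \cite{vw} shortened the proof of one direction, and Brignall \cite{brignall} admitted certain nonmonotone cells. Geometric grid classes, which are special closed subsets of profile classes, are pwo \cite{aabrv}, as are their substitution closures \cite{arv}. The closest work to ours is the following theorem about general closed subsets. Coils are defined in the next section.

\begin{theorem}[Bevan, Brignall and Ru\v{s}kuc \cite{bbr}]\label{bbr}
Let $\C\subseteq\Prof(M)$ be closed.
\begin{enumerate}
\item[(a)] If no component of $G(M)$ has more than one cycle, then $\C$ is lpwo if and only if its coils have bounded length. This is decidable when $\C$ is finitely based.
\item[(b)] If $G(M)$ is a cycle, then $\C$ is pwo if and only if it contains only finitely many end-inflated coils.
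\end{enumerate}
\end{theorem}

For graphs, Dumas and Lopez \cite{dl} decide the labelled property for finitely presented classes of bounded clique-width, and Duron, M\"ahlmann and Toru\'nczyk \cite{dmt} show that it forces bounded clique-width. These results do not settle the unlabelled question, since even a finitely based pwo class need not be lpwo \cite{bev}.

Our main proof uses three known theorems.

\begin{higman}[\cite{higman}]
The finite words over a pwo poset are pwo under the subsequence order.
\end{higman}

\begin{buchi}[\cite{buchi}]
From a monadic second-order sentence about finite words one can compute a finite automaton accepting exactly the words that satisfy it.
\end{buchi}

\begin{theorem}[Brignall and Vatter \cite{bv}]\label{subst}
If a closed set $\C$ is lpwo, then so is $\langle\C\rangle$.
\end{theorem}

\section{Marked coils in profile classes}

A \emph{frame} is a $0/\pm1$ matrix $N$ without zero lines, together with a \emph{direction} $\pm1$ for each line, such that the sign of each cell is the product of the directions of its two lines. In an $N$-gridded permutation we write $x\to y$ if $x$ and $y$ share a line and $x$ precedes $y$ in its direction. The two lines of a cell agree about the points in that cell. Frames are the partial multiplication matrices of \cite{vw,aabrv}, and $\to$ is the orientation digraph of \cite{bbr}. We never assume that $M$ itself can be made into a frame.

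An \emph{$N$-coil} is an $N$-gridded permutation $x_1,\dots,x_n$, with $n\ge3$, such that $x_i\to x_{i+1}$ for all $i<n$ and there is no arc $x_i\to x_j$ with $j\ge i+2$. Thus every shortest directed path with at least three points is a coil. No three consecutive points of a coil share a line. Hence there is a non-backtracking walk $v_0\dots v_n$ in $G(N)$ with $x_i$ in the cell $v_{i-1}v_i$. Conversely, each such walk determines a coil: the line $v$ contains the pairs $x_i\to x_{i+1}$ with $v_i=v$, and later pairs precede earlier ones. The coils of \cite{bbr} are those whose walks go round a single cycle. A coil is \emph{in} $\C$ if its underlying permutation is.

A doubly infinite periodic non-backtracking walk in any frame gives, by the same rule, a \emph{periodic coil} $\gamma=(x_i)_{i\in\mathbb Z}$. We write $p$ for the least period of the walk. The indexed points and their two orders determine the walk, because two points share a line exactly when finitely many points lie between them in the relevant order. Reversing the indices and all directions gives another periodic coil, the \emph{reverse} of $\gamma$. The points with indices in one residue class modulo $p$ form a monotone sequence, called a \emph{stream}. Inspection of the lines $v_{i-1}$ and $v_i$ gives a fact that we use throughout:
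\begin{equation}\tag{S}
\parbox{0.85\textwidth}{Both $x_{i-1}$ and $x_{i+p+1}$ separate $x_i$ and $x_{i+p}$. Every $x_j$ that separates them has $i-1\le j\le i+p+1$.}
\end{equation}

A \emph{$\gamma$-segment} in a permutation $\pi$ is an embedded copy of $x_a,\dots,x_b$, whose points we denote by the same letters. No gridding of $\pi$ is involved. A point $z$ outside the segment \emph{splits it at $i$}, where $a\le i\le b-p$, if $z$ separates $x_i$ and $x_{i+p}$. It \emph{serves as $x_{a-1}$} if $z,x_a,\dots,x_b$ is a copy of $x_{a-1},\dots,x_b$, and serving as $x_{b+1}$ is defined similarly. By (S), a point serving as $x_{a-1}$ splits only at $a$, and one serving as $x_{b+1}$ splits only at $b-p$. The segment is \emph{maximal} if no point serves as either.

A \emph{marked coil of type $\gamma$} is a permutation consisting of a $\gamma$-segment $x_a,\dots,x_b$, with $b-a\ge p+4$, and one or two extra points, such that
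\begin{enumerate}
\item[(i)] some extra point splits at $a$ or $a+1$ and does not serve as $x_{a-1}$;
\item[(ii)] some extra point splits at $b-p-1$ or $b-p$ and does not serve as $x_{b+1}$;
\item[(iii)] no extra point splits anywhere else.
\end{enumerate}
Reversing $\gamma$ gives the same marked coils.

For example, call two points \emph{twins} if they are neighbours in both orders. Give $x_a$ a twin on the side of $x_{a+p}$, and $x_b$ a twin on the side of $x_{b-p}$. The result is a marked coil, since each twin separates the relevant pair in both orders, whereas $x_{a-1}$ and $x_{b+1}$ do so in only one. When the walk goes round a cycle, these are the antichain elements of \cite{mv} and the end-inflated coils of \cite{bbr}.

We say that $\gamma$ is \emph{harmless} for $\C$ if $\C$ contains only finitely many marked coils of type $\gamma$. We call $\C$ \emph{admissible} if
\[
\C=\Prof(M)\cap\Av(B)\qquad\text{or}\qquad \C=\langle\Prof(M)\rangle\cap\Av(B)
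\]
for a $0/\pm1$ matrix $M$ and a finite set $B$. Every finitely based closed subset of $\langle\Prof(M)\rangle$ is admissible. So is $\Prof(M)$, which need not be finitely based \cite{bbr}. Our main theorem is as follows.

\begin{theorem}\label{main}
An admissible set is pwo if and only if every periodic coil is harmless for it. There is an algorithm that decides this from $M$ and $B$.
\end{theorem}

Say that $\C$ \emph{has an $\ell$-path} if $\Prof(N)\subseteq\C$ for some $N$ whose graph is a path with $\ell$ edges, and \emph{has long paths} if this holds for all $\ell$. This is the long path property of Jel\'inek, Opler and Pek\'arek \cite{jop}. Our proof also extends Theorem~\ref{bbr}(a) to all matrices.

\begin{theorem}\label{labelled}
A closed set $\C\subseteq\Prof(M)$ is lpwo if and only if it does not have long paths and, for each frame $N$, the $N$-coils in $\C$ have bounded length. Whether an admissible set is lpwo is decidable.
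\end{theorem}

\section{When closed sets are partially well-ordered}

We first show that excluding long paths and long coils gives labelled partial well-order. We then show that harmless coils can be cut short and restored afterwards.

An \emph{aligned ladder} in an $N$-gridded set, where $N$ is a frame, is a sequence of \emph{rungs} $t_1,t_2,\dots$. Each rung chooses a point $t_i(e)$ in every cell $e$, and $t_i(e)\to t_j(f)$ whenever $i<j$ and the cells $e,f$ share a line or coincide. The \emph{height} of a point $x$ in the cell $e$ is the greatest $i$ such that $t_i(e)$ equals or precedes $x$, or $0$ if there is none. Part (b) below is the known fact that profile classes of forests are geometric \cite{aabrv}.

\begin{lemma}\label{height}
(a) Suppose that an $N$-gridded set has an aligned ladder, and that its coils have fewer than $L$ points, where $L\ge3$. Then every point reachable by a directed path from height at least $i$ has height greater than $i-L$.

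(b) If $G(N)$ is a forest and a closed set $\C$ contains arbitrarily long aligned ladders for $N$, then $\Prof(N)\subseteq\C$.
\end{lemma}
\begin{proof}
An arc lowers height by at most one, so (a) follows by taking a shortest path. For (b), a shortest directed cycle has no three consecutive points in a line, and so gives a closed non-backtracking walk in $G(N)$. There is no such walk. Thus the points of any $N$-gridded permutation can be numbered so that all arcs go forward. Sending the $j$th point to the point of $t_j$ in the same cell is an embedding.
\end{proof}

Now fix $M$. A \emph{shape} is a finite connected graph $R$ with at least one edge, equipped with a homomorphism to $G(M)$ and a direction for each vertex. We require that distinct edges at a vertex lie over distinct cells, and that the sign of the cell under an edge be the product of the directions of its ends. A \emph{morphism} of shapes is a homomorphism commuting with the maps to $G(M)$. It is injective on the edges at each vertex, and it preserves all directions or reverses them all. We identify isomorphic shapes.

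An \emph{$R$-ladder} in an $M$-gridded permutation consists of points $t_i(e)$ in the cell under each edge $e$, such that $t_i(e)$ precedes $t_j(f)$ in the direction of $\lambda$ whenever $i<j$ and $e,f$ are edges at $\lambda$. The \emph{span} of $\lambda$ is the smallest interval of the line under $\lambda$ containing all $t_i(e)$ with $e$ at $\lambda$. The ladder is \emph{disjoint} if distinct vertices over the same line have disjoint spans. The spans are then the lines of a frame with graph $R$, in which the ladder is aligned. We call $R$ \emph{rich} in a set $\cS$ of $M$-gridded permutations if members of $\cS$ contain arbitrarily long disjoint $R$-ladders.

\begin{lemma}\label{shapes}
(a) Every morphism from a shape to itself is an automorphism.

(b) Given arbitrarily long $R$-ladders in members of $\cS$, there is a morphism $h$ from $R$ to a shape rich in $\cS$. Moreover, if $h$ is injective, the given ladders have arbitrarily long disjoint subladders.

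(c) A closed set $\C\subseteq\Prof(M)$ has an $\ell$-path if and only if some path with $\ell$ edges is rich in the set of all $M$-griddings of members of $\C$.
\end{lemma}
\begin{proof}
(a) This is a standard argument. Some power of the morphism is idempotent. If its image were proper, an edge outside the image would meet a vertex inside it. That edge and its image would be distinct edges at this vertex over the same cell.

(b) By Ramsey's theorem, pass to arbitrarily long subladders in which the relative position of $t_i(e)$ and $t_j(f)$ is one fixed function of $e$, $f$ and the sign of $i-j$. Let $\lambda,\mu$ lie over the same line, with $e$ at $\lambda$ and $f$ at $\mu$. In that line, either $t_i(e)$ is on the same side of $t_j(f)$ for all $i\ne j$, or each $t_j(e)$ lies between $t_{j-1}(f)$ and $t_{j+1}(f)$. Write $\lambda\sim\mu$ in the second case, in which the two directions agree.

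By homogeneity, this condition is unchanged if $j\pm1$ is replaced by $j\pm c$ for a fixed $c\ge1$. It is therefore independent of $e,f$ and is an equivalence relation. Once the first and last rungs are discarded, inequivalent vertices have disjoint spans. If two edges over the same cell have one pair of ends equivalent, monotonicity of the cell makes the other pair equivalent. Hence $R/{\sim}$, with parallel edges identified, is a shape. Choosing one representative for each of its edges shows that it is rich. Let $h$ be the quotient map.

(c) The disjoint ladders of a rich path give only finitely many frames, and Lemma~\ref{height}(b) applies to one of them. Conversely, a matrix $N$ whose graph is a path can be made into a frame. If $\Prof(N)\subseteq\C$, take an $M$-gridding of a long aligned ladder for $N$. Pass to a subladder in which the $M$-cell of $t_i(e)$ depends only on $e$. The points of adjacent edges interleave in one order and not in the other, so they lie in distinct cells of a common line of $M$. This gives a path shape and a long disjoint ladder for it. There are only finitely many such shapes, so one is rich.
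\end{proof}

Put $s(\ell)=\ell\Delta^\ell$, where $\Delta$ is the maximum degree of $G(M)$.

\begin{theorem}\label{structure}
Let $\C\subseteq\Prof(M)$ be closed and have no $\ell$-path. If the coils in $\C$ over frames with at most $s(\ell)$ cells have bounded length, then $\C$ is lpwo.
\end{theorem}
\begin{proof}
Let these coils have fewer than $L$ points, with $L\ge3$, and let $\cS$ be any set of $M$-griddings of members of $\C$. A shape rich in $\cS$ has maximum degree at most $\Delta$ and contains no path with $\ell$ edges, so it has at most $s(\ell)$ edges. We prove that $\cS$ is lpwo by induction on the finite number of rich shapes. If there are none, each cell holds boundedly many points and $\cS$ is finite.

Otherwise choose a rich shape $R$ that is maximal under the existence of morphisms. By Lemma~\ref{shapes}(a), every morphism from $R$ to a rich shape is an isomorphism. For $S\in\cS$, choose a longest $R$-ladder $t_1,\dots,t_m$ in $S$, disjoint or not. Below, ``bounded'' means bounded independently of $S$.

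\step{Dividing the ladder.}
Call $i<m$ \emph{bad} if, for some $\lambda$, the span of $\lambda$ in the ladder $t_i,t_{i+1}$ contains a point whose cell lies under no edge at $\lambda$. There are boundedly many bad indices. Otherwise, taking many nonconsecutive ones with the same $\lambda$ and the same offending cell, we obtain arbitrarily long ladders for the shape formed by attaching a new pendant edge at $\lambda$. This shape has a morphism to a rich shape. Its restriction to $R$ is an isomorphism, although the image of $\lambda$ has larger degree than $\lambda$, which is absurd.

There are also only boundedly many pairwise disjoint intervals $[a,b]$ for which $t_a,\dots,t_b$ is not disjoint. Indeed, their first rungs form a ladder with no disjoint subladder of length two, and Lemma~\ref{shapes}(b) bounds the length of such ladders.

Call $[a,b]$ \emph{good} if $t_a,\dots,t_b$ is disjoint and $[a,b-1]$ has no bad index. A greedy choice now partitions $[1,m]$ into boundedly many intervals, each good or a singleton.

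\step{Cutting out a piece.}
Let $[a,b]$ be one of the good intervals, with $b-a\ge2L+2$. Let $T$ consist of the points lying weakly between $t_a(e)$ and $t_b(e)$ in the cell under $e$, for some edge $e$. The spans grid $T$ by a frame $N$ with graph $R$. Let $D_i$ be the set of points of $T$ reachable from a point of height at least $i$, and put
\[
Y=D_{a+L}\setminus D_{b-1}.
\]
By Lemma~\ref{height}(a), the heights in $Y$ lie in $[a+1,b-2]$, and $Y$ contains every point of $T$ with height in $[a+L,b-1-L]$.

Suppose that $z\in S$ lies between two points $x\to y$ of $Y$ in a line $\lambda$ of $N$. Since there is no bad index, $z$ is in the cell under an edge $e$ at $\lambda$. The heights of $x$ and $y$ put $z$ between $t_a(e)$ and $t_b(e)$. Thus $z\in T$ and $x\to z\to y$, which gives $z\in Y$. So in each order, $Y$ is a union of boundedly many intervals of $S$.

We claim that $R$-ladders in a strong component of the digraph on $Y$ have bounded length. A long one has a long subladder $t'$ in which the $N$-cell $h(e)$ of $t'_i(e)$ depends only on $e$. The points of edges at a common vertex interleave, so they lie in a common line of $N$. Hence $h$ is a morphism $R\to R$, and so an automorphism. After renaming edges and possibly reversing the rungs, $t'$ is aligned. Its first rung is reachable from its last, so Lemma~\ref{height}(a) bounds its length.

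By induction, the set of all these strong components, over all $S$ and $Y$, is lpwo. List the components of $Y$ so that arcs between them go forward; this is the $M$-sum decomposition of \cite{bbr}. The relative position of points in different components is determined by $N$, their cells, and the order of the list. Recording the frame and the cell in the labels, we conclude from Higman's Theorem that the set of all pieces $Y$ is lpwo.

\step{The remainder.}
Let $S_0$ be what remains of $S$ when its pieces are removed. Fix an edge $e_0$ of $R$. The points $t_i(e_0)$ divide the cell under $e_0$ into $m+1$ half-open gaps, and $S_0$ meets boundedly many of them.

Let $d=|E(R)|$. For any $R$-ladder $t'$, if $t_i(e_0)$ equals or precedes $t'_j(e_0)$, then $t_{i-r}(e)$ equals or precedes $t'_{j+r}(e)$ for every edge $e$ within $r$ steps of $e_0$, by induction on $r$. Hence $t_{i-d},t'_{j+d}$ is a ladder whenever these rungs exist. The same holds with $t$ and $t'$ exchanged. So if $t'_1(e_0),\dots,t'_c(e_0)$ lie in the $i$th gap and $c>4d$, then
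\[
t_1,\dots,t_{i-d},\ t'_{1+d},\dots,t'_{c-d},\ t_{i+1+d},\dots,t_m
\]
is a ladder with more than $m$ rungs, where either outer part may be empty. This is impossible. Thus $R$ is not rich in the set of remainders, which is therefore lpwo.

Finally, remove from each piece its intersection with the earlier pieces. This partitions $S$ into boundedly many parts from lpwo sets, and each order of $S$ consists of boundedly many runs, each inside one part. Label every point by its part and by the numbers of its two runs. These labels determine the relative position of points in different parts. Hence labelled embeddings of the parts combine to give a labelled embedding of the whole, and $\cS$ is lpwo.
\end{proof}

We turn to sets that do contain long coils. The first lemma says that periodic coils are rigid.

\begin{lemma}\label{rigid}
For periodic coils $\gamma',\gamma$ and any $m$, there is an $n$ such that every embedding of $n$ consecutive points of $\gamma'$ in $\gamma$ agrees, on $m$ consecutive points, with an isomorphism $\gamma'\to\gamma$ of the form $x'_i\mapsto x_{d+i}$ or $x'_i\mapsto x_{d-i}$.
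\end{lemma}
\begin{proof}
Let $q$ and $p$ be the periods of $\gamma'$ and $\gamma$, and write the embedding as $x'_i\mapsto x_{f(i)}$. The image of each stream is monotone, so it changes cell boundedly often. Restrict to a long run of indices on which each stream is sent into a single cell. Then $f$ is monotone on each stream.

Streams sharing a line interleave, so their images share a line. These two lines have the same direction exactly when $f$ increases on the streams in question. Since consecutive streams share a line, we may assume, after reversing $\gamma$ if necessary, that $f$ increases on every stream and that arcs are preserved.

Thus $f(i+1)\le f(i)+1$ and $f(i+q)>f(i)$. If $f(i+1)<f(i)$, then $f$ takes the value $f(i)$ again between $i+1$ and $i+q$, contrary to injectivity. So $f$ is a translation on the run, apart from its last $q$ indices. For $j\ge i+2$, the relative position of the $i$th and $j$th points of a periodic coil depends only on their streams. Hence a translation that is an embedding on $2pq+2$ consecutive indices is an isomorphism.
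\end{proof}

\begin{lemma}\label{cluster}
If $\gamma$ is harmless for a closed set $\C$, there is a constant $c$ such that any two indices at which a maximal $\gamma$-segment in a member of $\C$ is split differ by at most $c$.
\end{lemma}
\begin{proof}
Let the segment be $x_a,\dots,x_b$. For $i<i'$, let $\Sigma(i,i')$ be its subsegment with indices from $\max(a,i-1)$ to $\min(b,i'+p+1)$.

A single point $z$ splits at no more than $2p$ indices, since streams are monotone. If $i<i'$ are consecutive among these and far apart, then $z$ and $\Sigma(i,i')$ form a long marked coil: $z$ splits near both ends, so it serves at neither. Thus the indices at which one point splits lie within a bounded distance of each other.

If the lemma fails, there are therefore points $z,z'$ such that the last index $i$ at which $z$ splits is far below the first index $i'$ at which $z'$ splits. We claim that $z,z'$ and $\Sigma(i,i')$ form a marked coil. Condition (iii) is clear. If $i>a$, then $z$ splits the subsegment at its second index, which gives (i). If $i=a$ and $z$ served as $x_{a-1}$ for the subsegment, it would do so for the whole segment, because it splits at no later index. That contradicts maximality. Condition (ii) is symmetric. So $\C$ contains arbitrarily long marked coils of type $\gamma$, a contradiction.
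\end{proof}

Membership of an admissible set is expressed by a computable monadic second-order sentence in the two orders, since griddability, simplicity and avoidance of a given pattern are all expressible. Braunfeld \cite{braunfeld} has used this logic for geometric grid classes, and the next argument is related to the analysis of factor-closed languages in \cite{alm}.

\begin{lemma}\label{periodic}
Given an admissible set $\C$ and a frame $N$, one can compute a finite set $\Gamma_N$ of periodic coils with the following property. If they are all harmless for $\C$, then for each $m$, every sufficiently long $N$-coil in $\C$ contains an $m$-point segment of a member of $\Gamma_N$.
\end{lemma}
\begin{proof}
The relative position of two points of an $N$-coil is determined by their cells, the order of their indices, and whether these are consecutive. By B\"uchi's Theorem, we can compute a deterministic automaton accepting the walks of the $N$-coils in $\C$, together with all non-backtracking walks too short to give a coil. This language is closed under taking factors. Discard states that lie on no accepting run. For each state with a nonempty loop, choose one such loop $u$, and put the coil of $\cdots uuu\cdots$ in $\Gamma_N$.

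A long accepted word contains a long loop. It therefore suffices to show that each nonempty loop $w$ at the state of $u$ is a prefix of $uuu\cdots$. If not, then $U=u^{|w|}$ and $W=w^{|u|}$ are distinct words of equal length. Let $\gamma$ be the coil of $u$, with period $p$. For every $j$, the walk $W^{p+3}U^jW^{p+3}$ gives a coil $(y_i)$ in $\C$.

Let $v_{a-1}\dots v_b$ be the maximal part of this walk that contains $U^j$ and has period $p$. The letters $v_{a-2}$ and $v_{b+1}$ belong to the copies of $W$ next to $U^j$. Extend the $\gamma$-segment $y_a,\dots,y_b$ to a maximal one, $\Sigma$.

The point $y_{b+1}$ separates $y_{b-p}$ and $y_b$. So either it splits $\Sigma$ at $b-p$ or, by (S), it is the point of $\Sigma$ with index $b+1$. In the latter case, note that $v_{b+1}\ne v_{b+1-p}$, and that the copies of $W$ supply at least $p+2$ points on each side of $y_{b+1}$ in the line $v_{b+1}$. Those on one side all separate $y_{b+1-p}$ and $y_{b+1}$. By (S), at most $p+1$ of them belong to $\Sigma$, so $\Sigma$ is split at $b+1-p$.

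Symmetrically, $\Sigma$ is split at $a$ or $a-1$. For large $j$ this contradicts Lemma~\ref{cluster}.
\end{proof}

A \emph{tail} of type $\gamma$ in $\pi$ is a $\gamma$-segment $x_a,\dots,x_b$ that is split at no index greater than $a$. By (S), every final part of a tail is a tail. A \emph{full tail} is one that cannot be extended to a tail $x_{a-1},\dots,x_b$.

\begin{lemma}\label{overlap}
Let $\Gamma$ be a finite set of periodic coils. There is a $K$ with the following property. If two full tails in a permutation have types in $\Gamma$, and share a point that is not among the first $K$ points of either, then they consist of the same points.
\end{lemma}
\begin{proof}
Consider a tail $x_a,\dots,x_b$ in $\pi$ with $b-a\ge4p$. Its \emph{block} at a line $v$ consists of the points $x_i,x_{i+1}$ with $v_i=v$ and $a<i\le b$, omitting $x_{b+1}$. A block is consecutive within the tail. It is a union of interleaved parts of streams, whose points no outside point separates, so it is consecutive in $\pi$ as well. We record the following consequences.
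\begin{itemize}
\item Each block has at least $(b-a)/p-1$ points, and neighbours in it have indices differing by at most $p+1$.
\item For $a<i<b$, the points $x_i,x_{i+1}$ are neighbours in a block.
\item If $i\ge a+2$, then $x_i$ lies in one block for each order. If $a+p+2\le i\le b-p$, it is an end of neither block.
\end{itemize}

Choose $n$ as in Lemma~\ref{rigid} for all pairs from $\Gamma$, with $m$ exceeding every period by at least three. Take $K$ very large compared with $n$ and the periods. Let $A=(x_a,\dots,x_b)$ and $A'$ be the two tails, and $x_i$ the given common point. We first find $n$ consecutive points of one tail inside the other.

Move through $x_i,x_{i-1},\dots$ for as long as each step stays within a block of $A'$. If $n$ steps are possible, we have the required points. Otherwise we stop at some $x_h$ with $h>i-n$. This point is still far from the start of $A'$, so it lies in a block of $A'$ for the order of $v_{h-1}$, and that block omits its neighbour $x_{h-1}$. The block therefore extends a long way on the other side of $x_h$. By the choice of $K$, it contains $x_g$, where $g=h-(2n+1)p$. Now follow $A'$ from $x_g$ for $n$ steps, in a direction in which this is possible without using its first point. Each step goes to a neighbour in $\pi$. As $g$ is far enough from $a$ and $b$, each step stays in $A$ and changes the index by at most $p+1$. Again we have the required points.

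By Lemma~\ref{rigid}, we can reindex $A'$, possibly in reverse, as a segment $y_c,\dots,y_d$ of the same coil as $A$, with $y_j=x_j$ on $p+3$ consecutive indices. This segment is not split strictly between $c$ and $d-p$.

Suppose the agreement reaches up to $j<d$. Then $y_{j+1}$ separates $x_{j-p}$ and $x_j$, so it belongs to $A$. By (S) and injectivity, it is $x_{j+1}$. Thus $d\le b$ and the agreement reaches $d$. In the same way it reaches down to $\max(a,c)$.

Suppose $c<a$. By (S), $y_{a-1}\notin A$. It has the position of $x_{a-1}$ relative to $x_a,\dots,x_{a+p}$, and it splits $A$ at no later index than $a$, so it serves as $x_{a-1}$. Every point separating $x_a$ and $x_{a+p}$ belongs to $A'$, and hence is among $y_{a-1},\dots,y_{a+p+1}$. So $y_{a-1}$ extends $A$ to a tail, contrary to fullness. Therefore $A'\subseteq A$, and symmetrically $A\subseteq A'$.
\end{proof}

\begin{theorem}\label{sufficient}
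Let $\C$ be admissible, and suppose that $\C\cap\Prof(M)$ has no $\ell$-path. From $M$, $B$ and $\ell$ one can compute a finite set $\Gamma$ of periodic coils such that $\C$ is pwo provided that every member of $\Gamma$ is harmless for it.
\end{theorem}
\begin{proof}
Let $\Gamma$ consist of the members of $\Gamma_N$ and their reverses, over all frames $N$ with at most $s(\ell)$ cells. Assume that they are harmless, and take $K$ from Lemma~\ref{overlap}.

In each $\pi\in\C$, consider the full tails with types in $\Gamma$ and more than $K$ points. Keep one for each point set that occurs, and discard its first $K$ points. We call the resulting tails \emph{tips}. They are pairwise disjoint. Moreover:
\begin{equation}\tag{T}
\parbox{0.85\textwidth}{For each $m$, every sufficiently long segment with type in $\Gamma$, in any member of $\C$, has $m$ consecutive points in a single tip.}
\end{equation}
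To see this, extend the segment to a maximal one $x_a,\dots,x_b$. If this is unsplit, it is a tail. Otherwise let $i_1$ and $i_2$ be its first and last split indices, whose difference is bounded by Lemma~\ref{cluster}. Then $x_{i_2},\dots,x_b$ and the reverse of $x_a,\dots,x_{i_1+p}$ are tails. In either case a long run of the original segment lies in one full tail, and all but $K$ points of that run lie in one tip. This proves (T).

Choose $L$ larger than twice every period $p$ in $\Gamma$, and large enough that (T) applies with $m=p+2$ to segments of length $L$. Call a tip \emph{long} if it has more than $L$ points. The \emph{core} $\pi^\circ$ is obtained from $\pi$ by deleting all but the first $L+1$ points of each long tip.

Let $\K$ be the downward closure of the set of cores. By Lemma~\ref{periodic} and (T), the coils in $\K$ over frames with at most $s(\ell)$ cells have bounded length. So $\K\cap\Prof(M)$ is lpwo by Theorem~\ref{structure}. It contains every simple member of $\K$, and thus $\K$ is lpwo by Theorem~\ref{subst}.

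Index each long tip as $x_a,\dots,x_b$ with $0\le a<p$. If its type is $\gamma$, give each retained point $x_i$ the label $(\gamma,a,i,b)$. Two such labels are comparable when their first three entries agree, and are then ordered by $b$. Give all other points one further, incomparable label. These labels are pwo. It remains to show that a labelled embedding $\phi:\pi^\circ\to\sigma^\circ$ extends to an embedding $\pi\to\sigma$.

Let $A=(x_a,\dots,x_b)$ be a long tip of $\pi$. By (T), $\phi$ sends $p+2$ consecutive retained points of $A$ into a single tip $A'$ of $\sigma$. The labels show that $A'=(x'_a,\dots,x'_{b'})$ has the same type, that $b'\ge b$, and that $\phi(x_i)=x'_i$ whenever $\phi(x_i)\in A'$. If this equality holds for $i$ and $i+p$, with $i>a$, then the images of $x_{i-1}$ and $x_{i+p+1}$ (if retained) separate $x'_i$ and $x'_{i+p}$, and so lie in $A'$. Hence it holds for all retained points of $A$. In particular, no other point of $\pi^\circ$ is sent into $A'$.

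Put $\phi(x_i)=x'_i$ for the deleted points too, and do this for every long tip. A deleted point $x_i$ has a retained representative $x_j$ in the same stream with $j>a$. No point outside $A$ separates $x_i$ from $x_j$, and no point outside $A'$ separates $x'_i$ from $x'_j$. To compare two points that are not in the same tip, we may therefore replace deleted points by representatives, one at a time, in both $\pi$ and $\sigma$. Within a tip, $\phi$ plainly preserves both orders. So the extended map is an embedding.
\end{proof}

\section{When closed sets are not partially well-ordered}

Two things remain to be shown: marked coils yield antichains, and in an admissible subset of a profile class, long paths yield marked coils.

\begin{theorem}\label{antichain}
Every infinite set of marked coils of one type contains an infinite antichain.
\end{theorem}
\begin{proof}
Let $\sigma,\sigma'$ be marked coils of type $\gamma$, with segments $x_a,\dots,x_b$ and $x'_{a'},\dots,x'_{b'}$. We show that if $\sigma$ is sufficiently long and there is an embedding $\phi:\sigma\to\sigma'$, then $|\sigma'|\le4|\sigma|$. Any sequence of marked coils whose lengths are large and grow quickly enough is then an antichain.

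At most two points are sent to the extra points of $\sigma'$. By Lemma~\ref{rigid}, after reindexing $\sigma'$ we have $\phi(x_i)=x'_i$ for $i_0\le i\le i_0+4p$. It suffices to prove that $b'<b+|\sigma|+3$, since symmetry then gives $a'>a-|\sigma|-3$.

Suppose otherwise. The segment of $\sigma'$ is then unsplit from $i_0+2$ to $b+|\sigma|+1-p$. As in Lemma~\ref{overlap}, (S) and injectivity give $\phi(x_i)=x'_i$ for all $i_0\le i\le b$. They also give $\phi(z)=x'_{b+1}$, where $z$ is the extra point of $\sigma$ supplied by (ii).

Let $j\le b+|\sigma|$ be greatest such that $x'_{b+1},\dots,x'_j$ all lie in the image of $\phi$. Call an index $i$ \emph{stray} if $\phi(x_i)$ is one of these points. If $i<b-p$ is not stray, then $\phi(x_i)$ is not among $x'_{b-p},\dots,x'_{j+1}$. It therefore separates no pair $x'_{t-p},x'_t$ with $b<t\le j$.

Suppose that there is a stray index, and let $i<i_0$ be the greatest. Write $\phi(x_i)=x'_t$, and choose $u\equiv t\pmod p$ with $b-p<u\le b$. Neither $\phi(x_{i+1})$ nor $\phi(x_{i+1+p})$ separates $x'_t$ from $x'_u=\phi(x_u)$. Since $x_i$ separates $x_{i+1}$ and $x_{i+1+p}$, so does $x_u$. This contradicts (S), because $u>i_0+3p$.

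So no index is stray. For $i<b-p$, the point $z$ thus has the same position relative to $x_i$ as $x_{b+1-p}$ has, and by (S) this is the position required of $x_{b+1}$. For $i\ge b-p$ it has the required position because $\phi(x_i)=x'_i$. Hence $z$ serves as $x_{b+1}$, contrary to (ii).
\end{proof}

The idea of the next proof is to close a long path into a cycle without creating any new short pattern. To find a place where this can be done, we borrow the notion of a minimal set from topological dynamics.

\begin{theorem}\label{closing}
Let $\C=\Prof(M)\cap\Av(B)$ with $B$ finite. If $\C$ has long paths, then some periodic coil is not harmless for $\C$.
\end{theorem}
\begin{proof}
Suppose that all periodic coils are harmless, and let $k\ge1$ bound the lengths of the members of $B$. Say that a coil \emph{can be doubled} if we can obtain a member of $\C$ by giving each of its points a new twin. Then
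\begin{equation}\tag{D}
\text{for each frame $N$, the $N$-coils that can be doubled have bounded length.}
\end{equation}
Indeed, a long one contains a long segment with type in $\Gamma_N$. The twin of a point $x_i$ well inside that segment separates $x_i$ from $x_{i-p}$ or $x_{i+p}$, and by (S) it belongs to no extension of the segment. This contradicts Lemma~\ref{cluster}. Note that every coil lying in a profile class contained in $\C$ can be doubled. We shall contradict (D).

\step{A limit graph.}
By Lemma~\ref{shapes}(c) and K\"onig's lemma, there is a countable $M$-gridded set $P$ that forms an infinite disjoint ladder for a one-way infinite path, such that the frame of each finite subpath has its profile class inside $\C$. In particular, every coil in $P$ can be doubled.

Consider the points of $P$ in one line or one cell of $M$. They are linearly ordered, and by an \emph{interval} we mean any convex subset. Two strictly monotone sequences have the same \emph{germ} if they eventually lie in the same intervals, and we say that the germ lies in those intervals. Such sequences move in the same direction, and each eventually passes every term of the other. Germs are linearly ordered in the natural way. They are exactly the nonprincipal ultrafilters of the Boolean algebra generated by the intervals. Hence they form a compact Hausdorff space, in which the intervals give a base of sets that are both open and closed.

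Let $X$ be the graph whose vertices are the germs of lines and whose edges are the germs of cells. The ends of an edge are the germs of its sequences in their row and column. For a fixed cell, the map from an edge to either of its ends is continuous, injective and monotone. So distinct edges at a vertex lie over distinct cells. The path defining $P$ gives an infinite path in $X$.

A finite set $H$ of edges of $X$ determines a frame $N_H$. Its lines are the vertices of $H$, ordered as germs and directed as their sequences move, and its signs come from $M$. Choose disjoint intervals around these vertices. Taking terms sufficiently far along the defining sequences, one rung at a time, we obtain inside these intervals an infinite aligned ladder for $N_H$ in which $(t_i(e))_i$ has germ $e$. By Lemma~\ref{height}(b),
\begin{equation}\tag{F}
\Prof(N_H)\subseteq\C\quad\text{for every finite forest $H$ in $X$.}
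\end{equation}

\step{Zones.}
Let $H$ be a finite connected subgraph of $X$. A \emph{zone} for $H$ consists of an interval $I_\nu$ in the line under each vertex $\nu$, those in the same line being disjoint, with the following property: for each edge $e=\lambda\mu$ of $H$, a point of the cell under $e$ lies in $I_\lambda$ if and only if it lies in $I_\mu$. An edge of $X$ in that cell thus has one end in $I_\lambda$ if and only if it has the other in $I_\mu$. We then say that it \emph{lies over $e$} in the zone. The zone \emph{surrounds} $H$ if each $\nu$ lies in $I_\nu$.

There are arbitrarily small zones surrounding $H$. To construct one, take the above ladder inside prescribed intervals. Let $T$ consist of the points lying weakly between two terms of $(t_i(e))_i$ in the cell under $e$, for some $e$. Then $T$ is $N_H$-gridded, and by (D) its coils have fewer than $L$ points for some $L\ge3$. Let $D$ be the set of points of $T$ reachable from height at least $L+2$. All of them have height greater than $2$. Let $I_\nu$ be the smallest interval containing the points of $D$ in the line $\nu$ of $N_H$. A point of $I_\lambda$ in the cell under $e=\lambda\mu$ lies between $t_1(e)$ and a later $t_j(e)$, so it belongs to $T$. It equals or follows a point of $D$, so it belongs to $D$ and hence to $I_\mu$. Thus we have a zone, and it surrounds $H$.

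Now let $Y\supseteq H$ be a topologically closed set of edges, and suppose that all edges of $Y$ at $\nu$ belong to $H$. The ends of the edges of $Y$ in any one cell form a compact set. So in every sufficiently small zone surrounding $H$,
\begin{equation}\tag{Z}
\text{every edge of $Y$ with an end in $I_\nu$ lies over an edge of $H$ at $\nu$.}
\end{equation}

It follows that the closure of an infinite connected subgraph $E$ of $X$ has no finite component. For if $H$ were one, then $E$ would meet every small zone surrounding $H$, and by (Z) would lie entirely within it. This forces $E\subseteq H$.

\step{A minimal set.}
Consider the nonempty closed sets of edges having no finite component. We have just seen that one exists. The intersection of a chain of them is nonempty by compactness. It has no finite component, since such a component meets only finitely many other edges of $X$ and so would be a component of some member of the chain. By Zorn's lemma there is a minimal such set $Y$. By minimality, every infinite connected subgraph of $Y$ is dense in $Y$.

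For $y\in Y$, let $H(y)$ consist of the edges of $Y$ having an end within distance $k$ in $Y$ of an end of $y$. Regard it as a shape rooted at $y$. There are finitely many such rooted shapes, so we can choose $y$ with $H=H(y)$ minimal under the existence of root-preserving morphisms. Let $d(\nu)$ be the distance from a vertex $\nu$ of $H$ to the nearer end of $y$. Fix a zone $I$ surrounding $H$ in which (Z) holds whenever $d(\nu)\le k$.

The \emph{central edges} of a zone for $H$ are the edges of $Y$ lying over $y$. A \emph{subzone} is a zone for $H$ that is contained in $I$, interval by interval, and has a central edge. Subzones inherit (Z) for $d(\nu)\le k$. So if $y'$ is central in a subzone, all of $H(y')$ lies over $H$ in that subzone. This gives a root-preserving morphism $H(y')\to H$, which is an isomorphism by minimality and Lemma~\ref{shapes}(a). In particular, small zones surrounding $H(y')$ are subzones.

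The edge $y$ lies on no cycle of $H$. Otherwise every central edge of $I$ would lie on a cycle of $Y$ whose other edges are not central. Deleting the open set of central edges would then disconnect nothing, contrary to the minimality of $Y$. So $H-y$ has two components, which we call \emph{left} and \emph{right}.

\step{Stabilizing small subgraphs.}
Let $y'$ be central in a subzone $J$. A \emph{left wing} at $y'$ in $J$ is a subgraph of $Y$ consisting of the left end of $y'$, as a root, and fewer than $k$ edges lying in $J$ over left edges of $H$. It need not be connected. Its \emph{type} records the rooted graph, the interval $J_\nu$ containing each vertex, and the order of the vertices within each $J_\nu$. Right wings are defined in the same way. There are finitely many types.

If a type occurs at $y'$ in $J$, then it occurs in $J$ at every central edge $y''$ of a sufficiently small zone surrounding $H(y')$. Indeed, the component of the wing containing its root lies in $H(y')$, and we can replace it by the corresponding part of $H(y'')$. If the zone is small enough, no vertex moves past another vertex of the wing.

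Choose a subzone in which as few types as possible occur, and work inside it from now on. All subzones then contain exactly the same types. Consequently:
\begin{equation}\tag{W}
\parbox{0.85\textwidth}{If a left type and a right type both occur in a subzone $J$, then they occur in $J$ at a common central edge.}
\end{equation}
For the left type occurs in $J$ at all central edges of some smaller subzone, and the right type occurs at one of these.

\step{Closing a cycle.}
As degrees are bounded, $Y$ contains a one-way infinite path $\rho$. Every final part of $\rho$ is dense, so $\rho$ crosses infinitely many central edges of every subzone. We claim that for some subzone $J$, two successive crossings have the same direction.

List the crossings of any subzone as $y_1,y_2,\dots$, and suppose that their directions alternate. This sequence returns arbitrarily close to $y_1$, so it is not monotone. Hence some $y_{i+1}$ is not between $y_i$ and $y_{i+2}$. Take small zones surrounding $H(y_i)$ and $H(y_{i+2})$, and for each $\nu$ take the convex hull of their two intervals. Since cells are monotone, these hulls form a subzone. In it $y_i$ and $y_{i+2}$ are central and $y_{i+1}$ is not, which proves the claim.

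We thus have central edges $y',y''$ of a subzone $J$, and a path $Q$ in $Y$ from the right end $\mu'$ of $y'$ to the left end $\lambda''$ of $y''$, which uses no central edge of $J$. Add a new edge $z=\lambda''\mu'$ over the same cell of $M$ as $y$. This gives a cycle $Z$. Every set $F$ of its edges defines a matrix $N_F$ as before, although we no longer claim that it is a frame.

Any other edge of $Z$ in the cell of $z$ is not central in $J$, so its ends lie outside the two intervals containing the ends of $z$. It is therefore placed relative to $z$ just as it is relative to $y'$. Thus the edges of $Z$ in each cell of $M$ are arranged monotonically, as the sign of that cell requires, and $\Prof(N_Z)\subseteq\Prof(M)$.

We next show that $\Prof(N_F)\subseteq\C$ for every set $F$ of at most $k$ edges of $Z$. If $z\notin F$, this is (F). Suppose that $z\in F$. Define the \emph{level} of an edge of $H-y$ to be the smaller value of $d$ at its ends. There is an $r\in\{0,\dots,k\}$ such that no edge of $F-z$ lies in $J$ over an edge of level $r$. Call $J_\nu$ \emph{inner} if $d(\nu)\le r$. By (Z), each edge of $F-z$ has both ends in inner intervals or neither.

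Since $Q$ has no central edge, the edges of the first kind form a left wing at $y''$ and a right wing at $y'$. By (W), wings of these two types occur in $J$ at a common central edge. Replace the old wings and $z$ by the new wings and that edge, keeping the rest of $F$. Each replaced vertex stays in its inner interval, the order within each inner interval is preserved, and the rest of $F$ meets no inner interval. The resulting subgraph $F'$ of $Y$ therefore has $N_{F'}=N_F$ as matrices. It is a forest, because the two wings and the rest of $F$ are vertex-disjoint subgraphs of the path $Q$, and $z$ joins one wing to the other. So (F) applies.

Every member of $\Prof(N_Z)$ with at most $k$ points thus lies in $\C$, and hence $\Prof(N_Z)\subseteq\C$. Finally, as in \cite{mv}, replace the entries $1$, $-1$ and $0$ of $N_Z$ by
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad
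\begin{pmatrix}0&0\\0&0\end{pmatrix}.
\]
Directing the first copy of each line by $-1$ and the second by $1$ gives a frame whose profile class lies in $\Prof(N_Z)$. Every vertex of its graph has degree two. It therefore has arbitrarily long coils, all of which can be doubled, contradicting (D).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If some periodic coil is not harmless for $\C$, then $\C$ is not pwo by Theorem~\ref{antichain}. If all are harmless, apply Theorem~\ref{closing} to $\C_0=\Prof(M)\cap\Av(B)\subseteq\C$. It shows that $\C_0$ has no $\ell$-path for some $\ell$, and then $\C$ is pwo by Theorem~\ref{sufficient}.

Harmlessness of a given $\gamma$ is decidable. Encode a marked coil by the word of residues of $a,\dots,b$ modulo $p$. For each extra point and each order, flag the last segment point preceding it, if there is one. Record in the first letter the number and relative position of the extra points. Both orders are definable from this word, so conditions (i)--(iii) and membership of $\C$ are expressed by a monadic second-order sentence. By B\"uchi's Theorem, we can test whether finitely many words satisfy it.

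Now run two searches in parallel. The first enumerates periodic coils, looking for one that is not harmless. The second looks for an $\ell$ together with a permutation in $\Prof(N)\setminus\C_0$ for each of the finitely many matrices $N$ whose graph is a path with $\ell$ edges. By Theorem~\ref{closing}, one of the searches succeeds. If the first does, $\C$ is not pwo. If the second does, compute $\Gamma$ as in Theorem~\ref{sufficient}. Then $\C$ is pwo exactly when every member of $\Gamma$ is harmless.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{labelled}]
Sufficiency is Theorem~\ref{structure}. For necessity, first suppose that $\C$ has arbitrarily long $N$-coils. Label each point by its cell, and distinguish the first and last points. A labelled embedding preserves arcs, and a directed path from the first to the last point of a coil uses every point. So coils of different lengths are incomparable.

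For long paths we argue as in \cite{dmt}. For each $\ell\ge2$, take in $\C$ an aligned ladder with $4^\ell$ rungs for a path with $\ell$ cells. Use three incomparable labels, for the first cell, the last cell and the others. Consider a labelled embedding in the ladder for a longer path. Suppose that $r\ge4$ consecutive points of the $j$th cell are sent into one cell numbered at most $j$. Then $r-2$ consecutive points of the next cell are sent into a line of that cell. They are monotone, so at least $r/4$ consecutive ones go into a single cell, numbered at most $j+1$. By induction, some point of the last cell goes to a cell numbered at most $\ell$, contrary to its label.

Finally let $\C$ be admissible. If it is not pwo, it is not lpwo. If it is pwo, the second search above finds an $\ell$. By Theorems~\ref{structure} and~\ref{subst} and the first paragraph, $\C$ is then lpwo exactly when its coils over frames with at most $s(\ell)$ cells have bounded length. The automata of Lemma~\ref{periodic} decide this.
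\end{proof}

The matrix need not be part of the input. Huczynska and Vatter \cite{hv} showed that a closed set lies in some profile class exactly when, for some $a$, it omits both the direct sum of $a$ copies of $21$ and the skew sum of $a$ copies of $12$.

\begin{corollary}
Given a finite set $B$ such that $\Av(B)$ lies in some profile class, one can decide whether $\Av(B)$ is pwo.
\end{corollary}
\begin{proof}
Find such an $a$ by search. We compute a matrix by the slicing method of \cite{vatter}. In a member of $\Av(B)$, at most $(a-1)^2$ nonmonotone triples can have pairwise disjoint ranges in both orders, by the Erd\H{o}s--Szekeres theorem. Tardos \cite{tardos} proved that a finite family of sets, each the union of one closed interval from each of two disjoint lines, can be pierced by $2n$ points if it has no $n+1$ pairwise disjoint members. So $2(a-1)^2$ positions and values meet the ranges of all nonmonotone triples. Cutting on both sides of each leaves only monotone cells. We may therefore take $M$ to be the block diagonal sum of all square $\pm1$ matrices of order $4(a-1)^2+1$.
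\end{proof}

\section{Exotic antichains without long coils}

The aperiodic antichains of \cite{mv} are still built from long coils, along aperiodic walks. Once infinitely many patterns may be forbidden, a closed subset of a profile class can fail to be pwo without containing long coils of any kind. Thus Theorem~\ref{main} needs $B$ to be finite, Theorem~\ref{labelled} needs its condition on paths, and neither characterization in Theorem~\ref{bbr} extends unchanged to all matrices.

\begin{theorem}
Some closed subset of a profile class contains an infinite antichain although, for every frame $N$, its $N$-coils have bounded length.
\end{theorem}
\begin{proof}
Let $A\subseteq[1/3,2/3]$ be an uncountable compact set of irrationals. For $\alpha\in A$, let $\C_\alpha$ consist of the permutations that can be drawn on the three segments
\[
F_\alpha=\{(x,x+\delta): |x|\le3,\ \delta\in\{\alpha-1,0,\alpha\}\}.
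\]
These contain the graphs of the identity and of rotation by $\alpha$ on $[0,1)$. Put $\C=\bigcup_{\alpha\in A}\C_\alpha$. An axis-parallel square of side $1/7$ meets at most one segment of $F_\alpha$. So $\C$ lies in the profile class of a fixed matrix of ones.

\step{The set $\C$ is not pwo.}
A pwo set of permutations has only countably many closed subsets, since each is determined by finitely many minimal excluded members. It therefore suffices to show that $\C_\alpha\not\subseteq\C_\beta$ for $\alpha<\beta$.

Choose a rational $r\in(\alpha,\beta)$ with denominator $q$. For $j$ modulo $q$, let $x_j$ be the fractional part of $jr$, and put $\epsilon_j=x_j+r-x_{j+1}\in\{0,1\}$. On $F_\alpha$ take the points $(x_j,x_j+\alpha-\epsilon_j)$ and $(u_j,u_j)$, where
\[
x_j+\alpha-\epsilon_j<u_j<x_{j+1}.
\]
For each of these points add two more that form a decreasing triple with it, and perturb along the segments to make coordinates distinct. A decreasing triple must use the three segments in order. So a drawing of this permutation on $F_\beta$ puts every point on the corresponding segment, and yields numbers with $x'_j+\beta-\epsilon_j<x'_{j+1}$ for all $j$ modulo $q$. Summing gives $q\beta<qr$, which is false.

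\step{Coils have bounded length.}
Let $N$ have $m$ cells. By compactness, choose $0<\varepsilon<1/6$ so that $|j\alpha-j'|>m\varepsilon$ for all $\alpha\in A$ and all integer pairs $(j,j')\ne(0,0)$ with $|j|\le m$.

Suppose that a very long $N$-coil is drawn on $F_\alpha$. Divide it into many long runs, omitting one point between successive runs. In each line of $N$, different runs occupy disjoint intervals. So in some run, the coordinates within each line vary by less than $\varepsilon$. Each cell used by that run then has a single offset $\delta=y-x$.

Around any cycle of these cells, the alternating sum of the offsets has absolute value less than $m\varepsilon$. It has the form $j\alpha-j'$ with $|j|\le m$, so it is zero. Hence there are numbers $c_\nu$ such that each used cell, with $x$-line $\lambda$ and $y$-line $\mu$, has offset $c_\mu-c_\lambda$. Assign to each of its points the number $x-c_\lambda=y-c_\mu$. In every line, the points of the run are ordered by these numbers.

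At most $m$ points are alone in their cells within the run. Choose $m+1$ consecutive points avoiding them. Their cells have sign $1$, so all their lines have the same direction, and the assigned numbers show that their digraph is acyclic. But two of these points share a cell, and the arc from the later to the earlier closes a directed cycle. This is a contradiction.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} and the example of Section 5 show how much a finite set of forbidden patterns can detect. Profile classes contain antichains with no periodic structure, but an admissible set containing any infinite antichain must also contain a periodic one.

Two questions remain. First, the proof of Theorem~\ref{closing} uses compactness, and so gives no explicit bound on the running time of the algorithm. Such a bound would follow from an explicit estimate, in terms of $M$ and $B$, for the largest $\ell$ for which a pwo set $\Prof(M)\cap\Av(B)$ has an $\ell$-path.

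Second, we have not decided partial well-order for all finitely based closed sets. Our method requires the simple permutations of the set to lie in a profile class, which excludes, for instance, sets containing all increasing oscillations. Monotonicity of the cells is used both in the decomposition of Theorem~\ref{structure} and in closing the cycle in Theorem~\ref{closing}. We do not know whether periodic antichains suffice without it.

\end{document}
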